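# Tight Regret Bounds on Every Game Tree and Faster Learning Algorithms for Linear Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhang, Farina, and Sandholm (2024) identified the linear deviations of an extensive-form game with the *untimed communication (UTC) deviations*. They obtained linear-swap regret $O(d^2\sqrt T)$ in time $\tilde O(d^\omega)$ per iteration, where $d$ is the number of sequences. Later work achieved $O(d\sqrt T)$ for payoffs in $[-1,1]$, which is optimal for the worst convex strategy set. We determine the minimax linear-swap regret of *every* game tree, at *every* horizon, up to logarithmic factors. It is $\tilde\Theta(\min\{T,\sqrt{WLT}\})$, where $W$ is the largest number of terminal sequences that can be played together and $L$ is the largest number that are mutually exclusive. For regular trees this is $\tilde O(\sqrt{dT})$. Our algorithm takes $\tilde O(d^2)$ time per iteration, and a variant takes amortized time $O(d)$ over long horizons. Under the original normalization, in which each sequence has utility in $[0,1]$, we improve $d^2\sqrt T$ to $\tilde O(d^{3/2}\sqrt T)$ and prove that this exponent is optimal.

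## 1 Introduction

A learner has low *linear-swap regret* if no linear map, applied in hindsight to all of its strategies, would have earned much more utility. When every player of a game learns in this way, the empirical play approaches the set of *linear correlated equilibria*. Farina and Pipis (2023) gave the first efficient such learner for extensive-form games. Zhang, Farina, and Sandholm (2024), henceforth ZFS, interpreted linear deviations as interactions with a mediator. This reduced the cost of an iteration to one fixed-point computation, taking time $\tilde O(d^\omega)$, where $\omega$ is the matrix multiplication exponent. The regret remained $O(d^2\sqrt T)$.

The best subsequent adversarial bound is due to Anagnostides et al. (2026). For payoffs in $[-1,1]$ they achieve $O(d\sqrt T)$ on any convex body, solving a bilinear saddle-point problem in every iteration. They also exhibit one body on which this rate is optimal when $T=\Omega(d^4)$. On a simplex, however, $\tilde O(\sqrt{dT})$ is possible (Blum and Mansour, 2007). We ask what the rate is on a given game tree, and how cheaply it can be attained.

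We make three contributions. The first is a characterization in terms of two parameters that can be computed in linear time: the *width* $W$ and the *spread* $L$. Their product lies between $d/2$ and $d^2$.

**Theorem** (Minimax regret of every tree). *For every tree-form decision problem and every $T\ge1$, the minimax linear-swap regret for payoffs in $[-1,1]$ lies between*
$$\Omega\!\left(\frac{\min\{T,\sqrt{WLT}\}}{\log^2(2L)}\right)\quad\text{and}\quad O\!\left(\min\left\{T,\sqrt{WLT\log\frac{ed^2}{WL}}\right\}\right).$$

The upper bound is always $O(d\sqrt T)$. On regular trees of any depth, it improves that rate by a factor of $\sqrt{d/\log d}$. The second contribution is computational.

**Theorem** (Faster iterations). *The upper bound is attained in expected time $\tilde O(d^2)$ per iteration. It is also attained, in expectation, in expected total time $O(dT)+\tilde O(d^{8/3}T^{5/6})$.*

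For long horizons, an iteration therefore costs no more on average than reading the utility vector. The third contribution concerns the normalization used by ZFS, under which rescaling the bound of Anagnostides et al. gives only $O(d^2\sqrt T)$.

**Theorem** (Utility vectors in $[0,1]^d$). *Regret $O(d^{3/2}\sqrt T\log d)$ is achievable in expected time $\tilde O(d^2)$ per iteration. For $T\ge d^3$, some trees force regret $\Omega(d^{3/2}\sqrt T/\log^2 d)$.*

Appendix A compares these results with earlier algorithms.

## 2 Preliminaries

Our notation follows ZFS. Running times count arithmetic operations, including $\exp$ and $\ln$. In running times, $\tilde O$ hides factors polylogarithmic in $d$, $T$, and inverse accuracy parameters. The horizon $T$ is known.

### 2.1 Tree-Form Decision Making

A tree-form decision problem alternates between *sequences* $\sigma\in\Sigma$ and *decision points* $j\in\mathcal J$. Its root is the sequence $\varnothing$, and $d=|\Sigma|$. The decision points following $\sigma$ form the set $C_\sigma$, and $\sigma$ is *terminal* if $C_\sigma$ is empty. Decision point $j$ has parent $p_j$ and children $ja$, one for each action $a\in A_j$. The pure strategies form a set $\mathcal X\subseteq\{0,1\}^\Sigma$, with
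$$\operatorname{co}\mathcal X=\Big\{x\ge0:\ x(\varnothing)=1,\ \ x(p_j)=\sum_{a\in A_j}x(ja)\ \ \forall j\in\mathcal J\Big\}.$$

A decision point with only one action can be contracted by identifying $ja$ with $p_j$. This changes $\operatorname{co}\mathcal X$ by a linear isomorphism. We therefore assume that $|A_j|\ge2$ for all $j$, and that $\mathcal J$ is nonempty.

We measure differences of strategies in the norm $\|\cdot\|$ whose unit ball is $\operatorname{co}\mathcal X-\operatorname{co}\mathcal X$. It dominates $\|\cdot\|_\infty$, and any two strategies are within distance $1$. Linear maps from $\operatorname{co}\mathcal X$ to itself do not increase distances. If two distributions on $\operatorname{co}\mathcal X$ are at total variation distance $\delta$, their means are within distance $\delta$.

### 2.2 Online Convex Optimization and Linear-Swap Regret

In round $t$, the learner selects $x_t\in\operatorname{co}\mathcal X$, possibly at random. An adversary who knows the past simultaneously selects $u_t\in\mathbb R^\Sigma$, which is then revealed. The linear-swap regret is
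$$\operatorname{Reg}(T)=\max_{\phi}\sum_{t=1}^T\langle u_t,\phi(x_t)-x_t\rangle,$$
where $\phi$ ranges over linear maps from $\operatorname{co}\mathcal X$ to itself. We consider two normalizations.

- **Payoff-bounded:** $|\langle u_t,x\rangle|\le1$ for all $x\in\mathcal X$. This holds in any game with payoffs in $[-1,1]$, and it is our default. It implies $|\langle u_t,v\rangle|\le2\|v\|$ for every difference $v$ of strategies.
- **Coordinate-bounded:** $u_t\in[0,1]^\Sigma$.

### 2.3 UTC Deviations

The *UTC decision problem* is a DAG with $O(d^2)$ edges and root $(\varnothing,\varnothing)$. The first coordinate of a node records the state of the game, and the second records the state of the mediator.

1. The observation node $(\sigma,\tilde\sigma)$ has children $(j,\tilde\sigma)$ for $j\in C_\sigma$.
2. At the decision node $(j,\tilde\sigma)$, the deviator either *acts*, moving to some $(ja,\tilde\sigma)$, or *queries*, moving to some $(j,\tilde\jmath)$ with $\tilde\jmath\in C_{\tilde\sigma}$.
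3. The observation node $(j,\tilde\jmath)$, called a *query node*, has children $(j,\tilde\jmath\tilde a)$ for $\tilde a\in A_{\tilde\jmath}$.

A *plan* $\psi$ is a tree of paths from the root that keeps one child of each decision node and all children of each observation node. Let $\mathbf A_\psi(\sigma,\tilde\sigma)$ count the occurrences of $(\sigma,\tilde\sigma)$ in $\psi$. Running $\psi$ against a mediator who holds $x\in\mathcal X$ produces the pure strategy $\mathbf A_\psi x$.

**Theorem 2.1** (ZFS, Theorem 4.1). *The linear maps from $\operatorname{co}\mathcal X$ to itself are exactly the maps $x\mapsto\mathbf Ax$ with $\mathbf A$ a convex combination of the matrices $\mathbf A_\psi$.*

It thus suffices to bound the regret against each plan.

## 3 Width, Spread, and the Number of UTC Deviations

**Definition 3.1.** Set $W(\sigma)=L(\sigma)=1$ for terminal $\sigma$. At all other nodes, set
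$$W(\sigma)=\sum_{j\in C_\sigma}W(j),\qquad W(j)=\max_{a\in A_j}W(ja),$$
$$L(\sigma)=\max_{j\in C_\sigma}L(j),\qquad L(j)=\sum_{a\in A_j}L(ja).$$
The *width* is $W=W(\varnothing)$ and the *spread* is $L=L(\varnothing)$.

Unrolling the recursions shows that $W$ is the largest number of terminal sequences played by one pure strategy. Similarly, $L$ is the largest size of an *exclusive* set, meaning a set of terminal sequences no two of which are played together. The width is the *leaf count* that Fan, Kroer, and Farina (2024) use to study external regret.

By induction, at most $W(s)L(s)$ terminal sequences lie below a node $s$. More than half of all sequences are terminal, so $d/2\le WL\le d^2$. Consequently,
$$K:=2WL\ln\frac{ed^2}{WL}\quad\text{satisfies}\quad 1\le K\le\min\{2d^2,\ 2WL\ln(2ed)\}.$$

**Lemma 3.2.** *There are at most $e^K$ plans.*

*Proof.* Consider two nodes of a plan, neither an ancestor of the other. Their paths separate at an observation node. Hence their first coordinates are incomparable in the original tree, or their second coordinates are. In particular, each node of the DAG occurs at most once in a plan.

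A plan has at most $W(s)L(\tilde s)$ leaves below $(s,\tilde s)$. This follows by induction. Observation nodes reproduce the two sums in Definition 3.1, and at a decision node we have $W(ja)\le W(j)$ and $L(\tilde\jmath)\le L(\tilde\sigma)$. So a plan has at most $WL$ leaves. Query nodes have at least two children, so it also has at most $WL$ query nodes.

These two sets determine the plan from the top down. Suppose that $(j,\tilde\sigma)$ belongs to the plan. It queries $\tilde\jmath\in C_{\tilde\sigma}$ exactly when $(j,\tilde\jmath)$ is in the query set, because that node has no other parent. Otherwise it plays some action $a$. There is a leaf $(\sigma',\tilde\sigma')$ with $\sigma'\succeq j$ and $\tilde\sigma'\succeq\tilde\sigma$. By the first paragraph, every such leaf descends from $(j,\tilde\sigma)$. Thus $\sigma'\succeq ja$, which identifies $a$.

Each of the two sets has at most $WL$ elements, taken from a universe of size at most $d^2$. There are at most $(ed^2/WL)^{WL}$ choices for each. ∎

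## 4 Examples

Call a tree *regular* if nodes of equal depth have equally many children. In a regular tree, $W$ is the product of the branching factors at sequences and $L$ is the product of those at decision points. Hence $WL$ equals the number of terminal sequences. The table gives the rates implied by our theorems for $T\ge WL$, omitting logarithms.

| Decision problem | $W$ | $L$ | Minimax regret |
|---|---|---|---|
| One decision with $m$ actions | $1$ | $m$ | $\sqrt{mT}$ |
| $n$ types with $m$ actions each | $n$ | $m$ | $\sqrt{nmT}$ |
| Any regular tree | varies | $\Theta(d/W)$ | $\sqrt{dT}$ |
| One type with $m$ actions, $n$ types with two | $n+1$ | $m$ | $\sqrt{nmT}$ |

For $m=n$, the last rate is $d\sqrt T$. The difficulty there is that a deviator can query the large decision point and use its reply to answer all $n$ binary decisions. Section 6 shows that every tree contains a version of this mechanism with $n\approx W$ and $m\approx L$.

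## 5 Regret Minimization on $\Phi_{\mathrm{UTC}}$

We use the framework of Gordon, Greenwald, and Marks (2008): learn a deviation, and play an approximate fixed point of it.

### 5.1 Multiplicative Weights over Plans

Let $\eta=\sqrt{K/T}$ and $\mathbf G_t=\sum_{s<t}u_sx_s^\top$. Define
$$\mu_t(\psi)\propto\exp\big(\eta\langle\mathbf G_t,\mathbf A_\psi\rangle\big),\qquad \mathbf A_t=\mathbb E_{\psi\sim\mu_t}\mathbf A_\psi .$$
The rewards $\langle u_t,\mathbf A_\psi x_t\rangle$ lie in $[-1,1]$. By Lemma 3.2, multiplicative weights has regret at most $K/\eta+\eta T/2$ (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). Thus, however the strategies $x_t$ are chosen,
$$\operatorname{Reg}(T)\le\tfrac32\sqrt{KT}+\sum_{t=1}^T\langle u_t,\mathbf A_tx_t-x_t\rangle. \tag{1}$$

The matrix $\mathbf A_t$ is computed by dynamic programming, as in Takimoto and Warmuth (2003) and Farina et al. (2022). For later use, we allow temperatures $\tau_j>0$ and edge weights $\kappa>0$. Given $\mathbf G$, compute from the bottom up
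$$\begin{aligned}
V(\sigma,\tilde\sigma)&=\mathbf G(\sigma,\tilde\sigma)+\sum_{j\in C_\sigma}V(j,\tilde\sigma),\qquad V(j,\tilde\jmath)=\sum_{\tilde a\in A_{\tilde\jmath}}V(j,\tilde\jmath\tilde a),\\
V(j,\tilde\sigma)&=\tau_j\ln\sum_{c\text{ child of }(j,\tilde\sigma)}\kappa(c)\,e^{V(c)/\tau_j}.
\end{aligned}\tag{2}$$
At $(j,\tilde\sigma)$, choose child $c$ with probability proportional to $\kappa(c)e^{V(c)/\tau_j}$. A top-down pass gives the probability that each node belongs to the resulting plan, and hence the mean matrix. Both passes take time $O(d^2)$.

When $\tau_j=1/\eta$ and $\kappa=1$, the quantity $e^{\eta V}$ at a node is the total weight of the subplans starting there. The resulting distribution is therefore $\mu_t$.

### 5.2 Fixed Points in Nearly Quadratic Time

The matrices $\mathbf A_t$ are nonnegative. This lets us replace linear programming with the following solver.

**Theorem 5.1** (Ahmadinejad et al., 2019, Theorem 2). *Let $\mathbf N\ge0$ be a $d\times d$ matrix of spectral radius less than $1$. Let $\mathbf M=\mathbf I-\mathbf N$ and $C\ge\max\{\|\mathbf M^{-1}\|_1,\|\mathbf M^{-1}\|_\infty\}$. Given $b$ and $\varepsilon$, a randomized algorithm runs in time $d^2\operatorname{polylog}(dC/\varepsilon)$ and, with probability at least $1/2$, returns $v$ with $\|\mathbf Mv-b\|_2\le\varepsilon\|b\|_2$.*

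The original statement bounds the expected error, and Markov's inequality gives this form. The running time uses the solver of Cohen et al. (2018) as the subroutine for diagonally dominant systems.

The next lemma finds a large component shared by all strategies near a given vector. We use it both for rounding and for skipping computation.

**Lemma 5.2.** *Let $v\in\mathbb R^\Sigma$ and $0<q=2L\theta<1$. Suppose the set $U=\{x\in\operatorname{co}\mathcal X:\|x-v\|_\infty\le\theta\}$ is nonempty. In time $O(d)$ one can find $y\in\operatorname{co}\mathcal X$ such that*
$$x-(1-q)y\in q\operatorname{co}\mathcal X\quad\text{for every }x\in U.$$
*In particular, $\|x-y\|\le q$ for every $x\in U$.*

*Proof.* From the bottom up, let $M(\sigma)$ be the minimum of $\max\{v(\sigma)-\theta,0\}$ and the sums $\sum_aM(ja)$ for $j\in C_\sigma$. For every $x\in U$, induction gives
$$x(\sigma)-2\theta L(\sigma)\le M(\sigma)\le x(\sigma).$$
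Set $f(\varnothing)=1-q\le M(\varnothing)$. From the top down, divide $f(p_j)$ among the sequences $ja$ in proportion to $M(ja)$. Then $0\le f\le M\le x$, and $f$ satisfies the flow constraints. So does $x-f$, which is nonnegative and has root value $q$. Take $y=f/(1-q)$. ∎

For a convex combination $\mathbf A$ of plan matrices, a strategy $o\in\operatorname{co}\mathcal X$, and $\gamma\in(0,1)$, define
$$R(\mathbf A,o,\gamma)=\gamma\sum_{k\ge0}(1-\gamma)^k\mathbf A^ko\ \in\ \operatorname{co}\mathcal X .$$
The point $r=R(\mathbf A,o,\gamma)$ satisfies $r=\gamma o+(1-\gamma)\mathbf Ar$, and so
$$\mathbf Ar-r=\gamma(\mathbf Ar-o)=\frac{\gamma}{1-\gamma}(r-o).\tag{3}$$

**Lemma 5.3.** *Let $\delta,\rho\in(0,1)$. In expected time $\tilde O(d^2)$ one can find*

1. *a strategy within distance $\delta$ of $R(\mathbf A,o,\gamma)$, and*
2. *a strategy $x$ with $\|\mathbf Ax-x\|\le\rho$.*

*Proof.* Every sequence is played by some $x\in\mathcal X$, and $\mathbf A^kx\in[0,1]^\Sigma$. Since $\mathbf A\ge0$, all entries of $\mathbf A^k$ lie in $[0,1]$. Hence Theorem 5.1 applies to $\mathbf N=(1-\gamma)\mathbf A$, with $C=d/\gamma$ and $b=\gamma o$.

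We check the residual in time $O(d^2)$ and repeat until the solver succeeds. Its output then satisfies $\|v-R(\mathbf A,o,\gamma)\|_\infty\le\varepsilon d^{3/2}$. Choose $\varepsilon$ to make this at most $\delta/(2L)$, and apply Lemma 5.2. This proves the first claim.

By (3), the resulting strategy satisfies $\|\mathbf Ax-x\|\le\gamma+2\delta$. Taking $\gamma=\delta=\rho/3$ proves the second. ∎

**Theorem 5.4.** *There is a learner with $\operatorname{Reg}(T)\le2\sqrt{KT}$ with probability one, and with expected time $\tilde O(d^2)$ per iteration.*

*Proof.* Compute $\mathbf A_t$ by (2), and play $x_t$ with $\|\mathbf A_tx_t-x_t\|\le1/(4T)$. The sum in (1) is at most $1/2$, and $KT\ge1$. ∎

Every learner also has regret at most $2T$. This completes the upper bound in the first theorem of the introduction.

### 5.3 Linear Amortized Time

For large $T$, the deviation $\mathbf A_t$ changes slowly. We show that nearby rounds then admit nearby approximate fixed points. By Lemma 5.2, these points share most of their mass. The learner can usually play the shared part and skip the rest of the computation.

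**Theorem 5.5.** *There is a randomized learner with $\mathbb E\operatorname{Reg}(T)\le5\sqrt{KT}$ against every adaptive adversary, whose expected total time is*
$$O(dT)+\tilde O\big(d^2L^{1/3}K^{1/6}T^{5/6}\big)\ \le\ O(dT)+\tilde O\big(d^{8/3}T^{5/6}\big).$$
*In particular, its amortized time per iteration is $O(d)$ when $T\ge d^{11}$.*

The proof is in Appendix B.

### 5.4 Coordinate-Bounded Utilities

Let $S=\max_{x\in\mathcal X}\|x\|_1\le d$. Rescaling Theorem 5.4 gives $O(S\sqrt{KT})$, which can be of order $d^2\sqrt T$. We do better by using lower temperatures in smaller subtrees.

**Theorem 5.6.** *For coordinate-bounded utilities, there is a learner with regret*
$$O(S\sqrt{LT}\log d)\le O(d^{3/2}\sqrt T\log d)$$
*and expected time $\tilde O(d^2)$ per iteration.*

The proof is in Appendix C.

## 6 Lower Bounds

Both lower bounds hold for randomized learners and use oblivious adversaries. Throughout, $c>0$ denotes an absolute constant whose value may change.

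**Theorem 6.1.** *For every tree-form decision problem and every $T\ge1$, there is a distribution over payoff-bounded utility sequences on which every learner has*
$$\mathbb E\operatorname{Reg}(T)\ge c\,\frac{\min\{T,\sqrt{WLT}\}}{\log^2(2L)}.$$

**Theorem 6.2.** *For every $d\ge5$, there is a tree with $d$ sequences such that, for every $T\ge d^3$, some distribution over coordinate-bounded utility sequences forces*
$$\mathbb E\operatorname{Reg}(T)\ge c\,d^{3/2}\sqrt T/\log^2d .$$

The proofs are in Appendix D. We first locate about $L$ exclusive labels and about $W$ independent binary decisions in the tree. The adversary forces the learner to use each label during a short interval. A deviator can then read the label, identify the interval, and exploit that interval's noise on the binary decisions.

Anagnostides et al. (2026) used this mechanism on a product of two balls. In an arbitrary tree, the labels and the binary decisions may exclude one another, so the learner might avoid the labels altogether. We prevent this with a hierarchy of labels visited in depth-first order, an idea from the simplex lower bounds of Dagan et al. (2024) and Peng and Rubinstein (2024).

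Some loss in Theorem 6.1 is unavoidable. On a simplex with $T=L\to\infty$, the algorithms in those two papers have regret $o(T)$. The formula $\min\{T,\sqrt{WLT}\}$ therefore cannot be correct up to a universal constant.

## 7 Conclusion and Future Research

Up to logarithms, the linear-swap regret of a game tree depends only on the product of its width and its spread. This rate is attainable in nearly quadratic time per iteration. Our results leave three questions open.

1. What is the rate of each tree up to a constant factor? Our bounds differ by $O(\log^{5/2}d)$.
2. Can the optimal regret be attained in time $\tilde O(d)$ per iteration at every horizon? We prove this only in the amortized sense and for long horizons.
3. Can the guarantees be obtained by methods as fast in practice as counterfactual regret minimization? We have not implemented our algorithms.

## Appendix A: Previous Φ-Regret Algorithms

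| Algorithm | Utilities | Linear-swap regret | Iteration cost |
|---|---|---|---|
| Farina and Pipis (2023) | Coordinate-bounded | $O(d^2\sqrt T)$ | $\tilde O(d^{10})$ |
| ZFS | Coordinate-bounded | $O(d^2\sqrt T)$ | $\tilde O(d^\omega)$ |
| **Theorem 5.6** | Coordinate-bounded | $O(d^{3/2}\sqrt T\log d)$ | $\tilde O(d^2)$ |
| Anagnostides et al. (2026) | Payoff-bounded | $O(d\sqrt T)$ | Bilinear saddle point |
| **Theorem 5.4** | Payoff-bounded | $O(\sqrt{WLT\log(ed^2/WL)})$ | $\tilde O(d^2)$ |
| **Theorem 5.5** | Payoff-bounded | The same, in expectation | Amortized $O(d)$ for $T\ge d^{11}$ |

Daskalakis et al. (2025) gave the first efficient learner for general convex sets. Fujii (2023) obtained $\tilde O(\sqrt{dT})$ for single-stage Bayesian games. Bai et al. (2022) ran multiplicative weights efficiently over the smaller class of trigger deviations. For tree-dependent bounds on external regret, see Fan et al. (2024) and Soleymani et al. (2026).

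Zhang, Anagnostides, Farina, and Sandholm (2024) approximate fixed points by averaging iterates, at a cost polynomial in the inverse accuracy. Pollatos and Marchesi (2026) obtain logarithmic linear-swap regret in self-play, whereas our bounds are adversarial. Their analysis of general polytopes uses the discounted fixed point $R(\mathbf A,o,\gamma)$. It also uses the relative-entropy comparison of random compositions that appears in Lemma B.1. We add a warm start and use the resulting stability to save computation.

## Appendix B: Proof of Theorem 5.5

If $(4L\eta)^{1/3}>1/2$, the learner of Theorem 5.4 already meets the time bound. Otherwise, set
$$B=\lfloor(4L\eta)^{-1/3}\rfloor\ge2,\qquad\gamma=B^{-2},\qquad\theta=\eta B^2,\qquad q=2L\theta\le\frac1{2B}.$$
Divide time into epochs of $B$ rounds. At the first round $t_0$ of an epoch, use Lemma 5.3 to find a strategy $o$ with $\|\mathbf A_{t_0}o-o\|\le\gamma\eta$. For each round $t$ of the epoch, let $r_t=R(\mathbf A_t,o,\gamma)$.

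**Lemma B.1.** *For any plays and payoff-bounded utilities in the epoch, $\|r_t-o\|\le3\theta/4$ and $\|\mathbf A_tr_t-r_t\|\le\eta$.*

*Proof.* Let $k$ be geometric, with $\Pr(k)=\gamma(1-\gamma)^k$ for $k\ge0$. Then $\mathbb Ek\le1/\gamma$. Since $\|\mathbf A_{t_0}^ko-o\|\le k\gamma\eta$, we get $\|r_{t_0}-o\|\le\eta\le\theta/4$.

Next, $\mu_t\propto\mu_{t_0}e^f$ for a function $f$ with $|f|\le\eta B$. Hoeffding's lemma gives
$$\mathrm{KL}(\mu_{t_0}\Vert\mu_t)=\ln\mathbb E_{\mu_{t_0}}e^f-\mathbb E_{\mu_{t_0}}f\le\eta^2B^2/2.$$
The point $r_t$ is the mean of $\mathbf A_{\psi_1}\cdots\mathbf A_{\psi_k}o$, where the plans are independent draws from $\mu_t$. The laws of $(k,\psi_1,\dots,\psi_k)$ at times $t_0$ and $t$ have relative entropy at most $\eta^2B^2/(2\gamma)$. By Pinsker's inequality,
$$\|r_t-r_{t_0}\|\le\frac{\eta B}{2\sqrt\gamma}=\frac\theta2.$$
This proves the first bound. The second follows from (3), since $\gamma/(1-\gamma)\le4\gamma/3$ and $\gamma\theta=\eta$. ∎

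Let $\bar x_t$ be the strategy within distance $\eta/4$ of $r_t$ that Lemma 5.3 would return. Then
$$\|\bar x_t-o\|_\infty\le\theta,\qquad\|\mathbf A_t\bar x_t-\bar x_t\|\le3\eta/2.$$
At the start of the epoch, apply Lemma 5.2 with $v=o$ to obtain $y$. In each round, toss a fresh coin.

- With probability $1-q$, play $x_t=y$ without computing $\bar x_t$.
- With probability $q$, compute $\bar x_t$ and play $x_t=(\bar x_t-(1-q)y)/q$. This is a strategy by Lemma 5.2.

Condition on the past, on $u_t$, and on the solver's randomness. The mean of $x_t$ is then $\bar x_t$. Each summand in (1) therefore has expectation at most $3\eta$, and $\mathbb E\operatorname{Reg}(T)\le\frac92\sqrt{KT}$.

Store $\mathbf G_t$ as a matrix plus a pending term $(\sum_su_s)y^\top$, where the sum ranges over recent rounds in which $y$ was played. Such a round costs $O(d)$. The pending term is merged into the matrix only when an epoch starts or $\bar x_t$ is needed.

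Each of these expensive events costs $\tilde O(d^2)$ in expectation. Their expected number is at most
$$\lceil T/B\rceil+qT=O\big(1+T(L\eta)^{1/3}\big).$$
Substituting $\eta=\sqrt{K/T}$, $L\le d$, and $K\le2d^2$ gives the stated times. If $T\ge d^{11}$, then $d^{5/3}\le T^{5/33}$. Since $5/33<1/6$, the second term is $O(dT)$. ∎

## Appendix C: Proof of Theorem 5.6

Let $S(j)$ be the largest number of sequences that a pure strategy can play below $j$. If single-action decision points were contracted, we count sequences with their original multiplicities. The utility earned below $j$ lies in $[0,S(j)]$, and $\sum_{j'\in C_{ja}}S(j')\le S(j)$.

Let $D(s)$ be the number of sequences in the subtree rooted at $s$. We use (2) with $\tau=\sqrt{T/L}$ and
$$\tau_j=\tau S(j),\qquad\kappa(\text{query})=\frac1{d^2},\qquad\kappa(\text{action }a)=\Big(1-\frac1d\Big)\frac{D(ja)}{D(j)}.$$
This is a weighted dilated entropy regularizer (Hoda et al., 2010) on the UTC problem. Let $\mathbf A_t$ be the mean matrix for $\mathbf G_t$, and play $x_t$ with $\|\mathbf A_tx_t-x_t\|\le1/(4T)$. The time bound follows as before.

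Write $\Psi(\mathbf G)=V(\varnothing,\varnothing)$. Differentiating (2) shows that $\nabla\Psi(\mathbf G_t)=\mathbf A_t$. The weights at each decision node sum to at most $1$, so $\Psi(0)\le0$.

Let $\operatorname{cost}(\psi)$ be the sum of $\tau_j\ln(1/\kappa)$ over the choices made in $\psi$. Bounding each sum of exponentials in (2) by its chosen term gives
$$\Psi(\mathbf G)\ge\langle\mathbf G,\mathbf A_\psi\rangle-\operatorname{cost}(\psi).$$

**Lemma C.1.** *Every plan has $\operatorname{cost}(\psi)\le\tau SL(3\ln d+2)$.*

*Proof.* Put $\lambda(j)=\ln D(j)+2D(j)/d$. We show by induction that the cost from $(j,\tilde\sigma)$ onward is at most
$$\tau S(j)\big[L(\tilde\sigma)\lambda(j)+2(L(\tilde\sigma)-1)\ln d\big].$$

An action $a$ costs at most $\tau S(j)\ell$, where $\ell=\ln(D(j)/D(ja))+2/d\le\lambda(j)$. Each $j'\in C_{ja}$ has $\lambda(j')\le\lambda(j)-\ell$. Moreover, $\sum_{j'}S(j')\le S(j)$ and $L(\tilde\sigma)\ge1$. The claim follows in this case.

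A query of $\tilde\jmath$ costs $2\tau S(j)\ln d$. Adding the bounds for its children gives
$$\tau S(j)\big[L(\tilde\jmath)\lambda(j)+2(L(\tilde\jmath)-|A_{\tilde\jmath}|+1)\ln d\big].$$
This suffices because $|A_{\tilde\jmath}|\ge2$ and $L(\tilde\jmath)\le L(\tilde\sigma)$. Finally, sum over $j\in C_\varnothing$. ∎

**Lemma C.2.** *For every $\mathbf G$, every coordinate-bounded $u$, and every $x\in\operatorname{co}\mathcal X$, the second derivative of $\Psi$ at $\mathbf G$ in direction $ux^\top$ is at most $S(1+\log_2S)/(2\tau)$.*

*Proof.* The function $\Psi$ is convex, so this second derivative is a convex quadratic function of $x$. We may therefore assume that $x$ is pure.

Run the randomized deviator defined by (2) against the mediator $x$. At any node of the run, the first derivative $Q$ of $V$ is the expected utility collected from that node onward. At nodes inconsistent with $x$, it is zero. For a decision node $\nu$, let $\operatorname{var}(\nu)$ be the variance of $Q$ at its randomly chosen child. Differentiating (2) twice gives
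$$\Psi''=\mathbb E\sum_{\nu=(j,\tilde\sigma)\text{ visited}}\frac{\operatorname{var}(\nu)}{\tau S(j)}.$$

Starting from $(j,\tilde\sigma)$, the expected sum of $\operatorname{var}(\nu)$ over the rest of the run equals the variance of the utility collected, by the law of total variance. It is thus at most $S(j)^2/4$.

Group the decision points into classes $2^i\le S(j)<2^{i+1}$. Fix a class, and consider the first node of that class on each branch of the run. The corresponding decision points are reached together, and none is an ancestor of another. Hence their values $S(j)$ sum to at most $S$. The class contributes at most
$$\frac{2^{i+1}S/4}{\tau2^i}=\frac S{2\tau}.$$
There are at most $1+\log_2S$ classes. ∎

Taylor's theorem and the two lemmas give, for every plan $\psi$,
$$\sum_{t=1}^T\langle u_t,(\mathbf A_\psi-\mathbf A_t)x_t\rangle\le\tau SL(3\ln d+2)+\frac{TS(1+\log_2S)}{4\tau}=O(S\sqrt{LT}\log d).$$
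The fixed-point errors add at most $S/4$. ∎

## Appendix D: Proofs of Theorems 6.1 and 6.2

We begin by isolating the structure that the adversary needs.

**Definition D.1.** An *$(m,n)$-frame*, for $m\ge0$ and $n\ge1$, consists of linear maps
$$\alpha:\operatorname{co}\mathcal X\to\Delta(\{0,\dots,m\}),\qquad\beta:\operatorname{co}\mathcal X\to[-1,1]^n,$$
together with strategies $s_1,\dots,s_m$ and $c_z$ for $z\in[-1,1]^n$, such that
$$\alpha(s_v)=e_v,\quad\beta(s_v)=0,\quad\alpha(c_z)=e_0,\quad\beta(c_z)=z.$$
We call $0,\dots,m$ the *labels* and put $s_0=c_0$.

Merging labels into $0$ and dropping coordinates of $\beta$ gives a frame for any smaller parameters.

**Lemma D.2.** *Every tree has an $(m,n)$-frame with $L/2\le m+1\le L+1$ and $n\ge W/2$.*

*Proof.* If $W=1$, then $\operatorname{co}\mathcal X$ is a simplex with $L\ge2$ vertices. Merge two vertices into label $0$, and let $\beta$ be the difference of their probabilities. The other $m=L-2$ vertices give the other labels.

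Suppose that $W\ge2$. Take a pure strategy $x^*$ with terminal sequences $j_1a_1,\dots,j_Wa_W$. The subtrees rooted at the $j_i$ are disjoint. Take an exclusive set $E$ of size $L$. It meets at most one of these subtrees, because $x^*$ can be changed independently within them. Renumber so that $E$ avoids the first $n=W-1$ subtrees.

Write $E\setminus\{j_Wa_W\}=\{\sigma_1,\dots,\sigma_m\}$, so that $m\ge L-1$. Choose actions $a_i'\ne a_i$, and define
$$\alpha_v(x)=x(\sigma_v)\ \ (v\ge1),\qquad\alpha_0(x)=x(\varnothing)-\sum_{v\ge1}x(\sigma_v),\qquad\beta_i(x)=x(j_ia_i)-x(j_ia_i').$$

Let $c_z$ follow $x^*$, except that at each $j_i$ with $i\le n$ it plays $a_i$ and $a_i'$ with probabilities $(1\pm z_i)/2$. It plays none of the $\sigma_v$.

Let $s_v$ play toward $\sigma_v$ and mix equally between $a_i$ and $a_i'$ at each $j_i$ with $i\le n$. This is consistent, since none of these $j_i$ lies on the path to $\sigma_v$. The required identities follow. ∎

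**Lemma D.3.** *Fix an $(m,n)$-frame, an integer $k\ge1$, and $r\in\{1,n\}$. If $T\ge(m+1)nk/r$, there is a distribution over utility sequences of the form*
$$\langle u_t,x\rangle=\langle g_t,\alpha(x)\rangle+\sum_{i\in I_t}\xi_{t,i}\beta_i(x),$$
*with $\|g_t\|_\infty\le r/\sqrt k$, $|I_t|\le r$, and $\xi_{t,i}\in\{\pm1\}$, on which every learner has*
$$\mathbb E\operatorname{Reg}(T)\ge c\,\frac{(m+1)n\sqrt k}{\log^2(m+2)}.$$

*Proof.* The sequence will be drawn in advance. We may therefore fix the learner's internal randomness.

**The adversary.** Let $h$ be the largest integer with $(3/2)^h\le(m+1)/16$, or let $h=0$ if $m+1<16$. Put
$$H=h+1,\qquad b=\lceil\sqrt{8k}\,\rceil,\qquad\varepsilon=\frac r{16b},\qquad\Delta=\frac\varepsilon H.$$

Grow a random auxiliary tree of depth $h$. Every node of depth less than $h$ has a first child. Independently with probability $1/2$, it also has a second child. Label the nodes $0,1,2,\dots$ in depth-first preorder.

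Each leaf with label at most $m$, in order, receives a *phase* of $nk/r$ consecutive rounds. Call these rounds *live*. The remaining rounds have zero utility.

During a phase, the nodes on the path from the root to the current leaf are *active*. For each label $v$, set
$$g_t(v)=\begin{cases}\Delta\cdot\operatorname{depth}(v)&\text{if $v$ is active},\\-\varepsilon&\text{otherwise.}\end{cases}$$
Thus $g_t(0)=0$ and $|g_t(v)|\le\varepsilon$. Choose sets $I_t$ of size $r$ by a fixed schedule in which each coordinate appears $k$ times per phase. The signs $\xi_{t,i}$ are independent and uniform.

Let $\bar T$ be the expected number of live rounds. Let $\Lambda$ be the expected total weight that $\alpha(x_t)$ places on the current leaf. The learner's own noise terms have mean zero, so its expected utility is at most $\varepsilon\bar T$.

**There are many phases.** Let $Z$ and $Y$ count the leaves and nodes of the auxiliary tree, and let $\bar Z=(3/2)^h$. The usual branching-process formulas give
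$$\mathbb EZ=\bar Z,\qquad\operatorname{Var}Z=\bar Z(\bar Z-1)/3,\qquad\mathbb EY\le3\bar Z.$$
If $m+1\ge16$, Markov's inequality gives $\Pr(Y>m+1)\le3/16$. Cauchy–Schwarz then gives $\mathbb E[Z\mathbf 1_{Y>m+1}]\le\bar Z/2$.

When $Y\le m+1$, every leaf receives a phase. The expected number of phases is therefore at least $\bar Z/2\ge(m+1)/48$. If $m+1<16$, there is exactly one phase. In either case,
$$\bar T\ge\frac{(m+1)nk}{48r}.\tag{4}$$

**First deviation: swapping labels.** Define
$$\Gamma(v)=\max_{v'\in\{0,\dots,m\}}\sum_t\alpha_v(x_t)\big(g_t(v')-g_t(v)\big)\ge0,\qquad\Gamma=\mathbb E\sum_v\Gamma(v).$$
Let $f(v)$ be a maximizer. The map $x\mapsto\sum_v\alpha_v(x)s_{f(v)}$ is a linear deviation and collects no noise. Hence $\mathbb E\operatorname{Reg}(T)\ge\Gamma$.

Let $w_{\rm in}(v)$ and $w_{\rm out}(v)$ be the sums of $\alpha_v(x_t)$ over the live rounds in which $v$ is active and inactive, respectively. For an internal node, write $w_{\rm in}(v)=w_1(v)+w_2(v)$ according to which child is active. Swapping $v$ to the root, to its first child, and to its second child gives, respectively,
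$$\Gamma(v)\ge\varepsilon\big(w_{\rm out}(v)-w_{\rm in}(v)\big),\tag{5}$$
$$\Gamma(v)\ge\Delta\,w_1(v)\,\mathbf 1[v\text{ has no second child}],\tag{6}$$
$$\Gamma(v)\ge\Delta\,w_2(v)-2\varepsilon\,w_1(v).\tag{7}$$
For (6) and (7), note that the children of an inactive node are inactive, so those rounds contribute zero. If the child in question is never active, the inequality follows from $\Gamma(v)\ge0$.

Index the potential nodes by their positions in the full binary tree, giving weight zero to those that are absent or have label above $m$. The coin that decides whether a node has a second child does not affect the node's presence or label. Nor does it affect any utility until the first child's subtree is finished. It is thus independent of that node's $w_1$.

Inequality (6) therefore gives $\mathbb E\sum w_1\le2\Gamma/\Delta$. Inequality (7) then gives $\mathbb E\sum w_2\le(1+4H)\Gamma/\Delta$. Including the leaves,
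$$\mathbb E\sum_vw_{\rm in}(v)\le7H^2\Gamma/\varepsilon+\Lambda.$$
Combining this with (5),
$$\bar T=\mathbb E\sum_v\big(w_{\rm in}(v)+w_{\rm out}(v)\big)\le15H^2\Gamma/\varepsilon+2\Lambda.\tag{8}$$

**Second deviation: exploiting the noise.** Condition on the auxiliary tree. For each leaf $v$ that receives a phase and each coordinate $i$, sum the signs of coordinate $i$ during that phase. Freeze the sum when it first reaches $\pm b$, and let $z_v(i)$ be its final value divided by $b$. For all other labels, put $z_v=0$.

Consider the linear deviation $x\mapsto\sum_v\alpha_v(x)c_{z_v}$. Since $g_t(0)=0$, its utility is
$$\sum_t\sum_{i\in I_t}\sum_v\xi_{t,i}\,\alpha_v(x_t)\,z_v(i).$$
Let $F_{s,i}$ indicate that the sum for coordinate $i$ in the current phase has not frozen before round $s$. Then $z_v(i)=b^{-1}\sum_s\xi_{s,i}F_{s,i}$, where $s$ ranges over the rounds of $v$'s phase with $i\in I_s$.

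Substitute this expression. Every term with $s\ne t$ has mean zero, because the later sign is independent of all the other factors. Kolmogorov's maximal inequality gives $\Pr(F_{t,i}=0)\le k/b^2\le1/8$. Writing $v_t$ for the current leaf and averaging over the tree, the deviation earns
$$\frac1b\,\mathbb E\sum_{t\text{ live}}\sum_{i\in I_t}\alpha_{v_t}(x_t)F_{t,i}\ \ge\ \frac rb\Big(\Lambda-\frac{\bar T}8\Big).$$
Subtracting the learner's utility gives
$$\mathbb E\operatorname{Reg}(T)\ge16\varepsilon(\Lambda-\bar T/8)-\varepsilon\bar T.\tag{9}$$

**Combining the deviations.** If $\Lambda\ge\bar T/4$, then (9) is at least $\varepsilon\bar T$. Otherwise, (8) gives $\Gamma\ge\varepsilon\bar T/(30H^2)$. The lemma follows from (4), $b\le4\sqrt k$, and $H=O(\log(m+2))$. ∎

*Proof of Theorem 6.1.* Take the frame from Lemma D.2 and set $r=1$. The utilities of Lemma D.3 are payoff-bounded after division by $2$.

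If $T\ge(m+1)n$, take $k=\lfloor T/((m+1)n)\rfloor$. The regret is at least
$$c\,\frac{\sqrt{(m+1)nT}}{\log^2(2L)},\qquad\text{where }(m+1)n\ge WL/4.$$

Otherwise, replace $n$ by $\min\{n,T\}$, and then replace $m+1$ by $\lfloor T/n\rfloor$. Neither parameter increases, and now $T/2\le(m+1)n\le T$. Taking $k=1$ gives regret at least $cT/\log^2(2L)$. ∎

*Proof of Theorem 6.2.* Let $n=\lfloor d/4\rfloor$ and $m+1=d-1-2n$. Below the root, place one decision point with $m+1$ actions and $n$ decision points with two actions each. Let $\alpha$ be the action distribution at the first decision point. Let $\beta_i$ be the difference of the two probabilities at the $i$th binary one. This defines an $(m,n)$-frame.

Apply Lemma D.3 with $r=n$ and $k=\lfloor T/(m+1)\rfloor\ge n^2$. Every coordinate of $u_t$ then lies in $[-1,1]$. Replace $u_t$ by $(u_t+\mathbf 1)/2\in[0,1]^\Sigma$. Every pure strategy plays exactly $n+2$ sequences, so this only halves the regret. The resulting lower bound is
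$$c\,\frac{n\sqrt{(m+1)T}}{\log^2d}=\Omega\!\left(\frac{d^{3/2}\sqrt T}{\log^2d}\right).\qquad∎$$
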